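\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\title{Supercritical Site Percolation on the Hypercube: The Second Largest Component, Down to the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine the asymptotic size of the second largest component in supercritical site percolation on the hypercube $Q^d$. Let $N=2^d/d$, and let $p=(1+\epsilon)p_c=o(1)$, where $p_c=1/d+O(1/d^2)$ is the critical probability. Whenever $\epsilon^3N\to\infty$, this size is typically $(1+o(1))\ln(\epsilon^3N)/(\epsilon-\ln(1+\epsilon))$. The condition on $\epsilon$ is best possible.
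\end{abstract}

\section{Introduction}
The hypercube $Q^d$ has vertex set $\{0,1\}^d$, and its edges join the vectors at Hamming distance one. We write $n=2^d$ and $N=n/d$.

For bond percolation on $Q^d$ with probability $(1+\epsilon)/d$, Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} established the emergence of a giant component. Bollob\'as, Kohayakawa, and \L uczak \cite{BKL2} showed that for constant $\epsilon$ the remaining components typically have size $O(d)$. Borgs, Chayes, van der Hofstad, Slade, and Spencer \cite{BCHSS} defined a critical probability through the expected size of a component. Van der Hofstad and Nachmias \cite{HN} proved that at relative distance $n^{-1/3}\ll\epsilon\ll1$ above it, the largest component has size $(2+o(1))\epsilon n$ and the second largest has size $o(\epsilon n)$. See \cite{HuN} for the subcritical side.

In site percolation, each vertex is placed in a random set $R_p$ independently with probability $p$. We denote the two largest components of $Q^d[R_p]$ by $L_1$ and $L_2$. For $p=(1+\epsilon)/d$ and a small constant $\epsilon$, Bollob\'as, Kohayakawa, and \L uczak \cite{BKL} found the asymptotic size of $L_1$, proved that \textbf{whp} $|L_2|\le d^{10}$, and conjectured that $|L_2|=O_\epsilon(d)$. Reidys \cite{Reidys} obtained a unique largest component, and its size, for $\epsilon\ge d^{-1/3+\delta}$. Diskin and Krivelevich \cite{DK} proved the conjecture with the bound $O(d/\epsilon^5)$. The best bound known to us is due to Diskin, Krivelevich, and Markbreit:

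\begin{thm}[Theorem 1 of \cite{DKM}, applied to $Q^d$]
If $\epsilon>0$ is a sufficiently small constant and $p=(1+\epsilon)/d$, then \textbf{whp} $|L_2|\le100\epsilon^{-2}\ln n$.
\end{thm}

We find the asymptotic value of $|L_2|$, and we do so for every supercritical $p=o(1)$. Let $\chi(p)$ be the expected size of the component of a vertex, conditioned on that vertex being in $R_p$. In analogy with \cite{BCHSS}, define $p_c$ by
\[
\chi(p_c)=\tfrac12N^{1/3}.
\]

\begin{theorem}\label{main}
We have $p_c=1/d+O(1/d^2)$. Let $\epsilon=\epsilon(d)$ satisfy $\epsilon^3N\to\infty$ and $\epsilon=o(d)$, and let $p=(1+\epsilon)p_c$. Then, \textbf{whp},
\[
|L_2|=(1+o(1))\,\frac{\ln(\epsilon^3N)}{\epsilon-\ln(1+\epsilon)}.
\]
If moreover $\epsilon\to0$, then \textbf{whp} $|L_1|=(2+o(1))\epsilon N$.
\end{theorem}

These are the asymptotics of the random graph $G(N,(1+\epsilon)/N)$ near its critical point \cite{Bol,Luc}. When $\epsilon\gg1/d$, one may replace $p_c$ by $1/d$. In particular, for every constant $c>1$ and $p=c/d$, \textbf{whp} $|L_2|=(1+o(1))\,d\ln2/(c-1-\ln c)$. At the other end of the range, $\epsilon$ is exponentially small in $d$, and there the theorem cannot be extended:

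\begin{theorem}\label{window}
Let $p=(1+\epsilon)p_c$ with $|\epsilon|=O(N^{-1/3})$. Then, for every $\omega=\omega(d)\to\infty$, \textbf{whp} $N^{2/3}/\omega\le|L_2|\le|L_1|\le\omega N^{2/3}$.
\end{theorem}

The difficulty is that short cycles perturb the exploration of a component by $\Theta(1/d)$ per step, which can be far more than $\epsilon$. We therefore explore one whole subcritical component at a time, at probability $(1-\epsilon/b)p_c$ for a small constant $b$, and join these components by sprinkled vertices. Each then has about $1+b$ children, so relative errors of size $o(1)$ do no harm. Sprinkling goes back to \cite{AKS}, and for exploration martingales near criticality see \cite{NP}. Other borrowed ideas are credited where they appear. We make no claim about bond percolation.

Section 2 treats subcritical components. Section 3 shows that an exploration rarely obstructs itself. In Section 4 we bound the probability of components of intermediate size, and in Section 5 we prove the lower bound on $|L_2|$. Section 6 completes the proofs of both theorems.

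We identify $V(Q^d)$ with $\mathbb Z_2^d$, and write $|x|$ for the Hamming weight and $*$ for convolution. The external neighbourhood of a set $B$ is $\partial B$, and $\overline B=B\cup\partial B$. We give the vertices independent uniform labels in $[0,1]$, and let $R_p$ consist of those with label at most $p$. For $y\notin D$, let $C_p^D(y)$ be the component of $y$ in the graph induced on $(R_p\cup\{y\})\setminus D$. We omit $D$ if it is empty, and put
\[
C_p=C_p(0),\qquad g_p(x)=\P[x\in C_p],\qquad M_p(h)=1-\E e^{-h|C_p|}.
\]
Thus $\chi(p)=\sum_xg_p(x)$. If every vertex is coloured \emph{green} independently with probability $1-e^{-h}$, as in \cite{AB}, then $M_p(h)$ is the probability that $C_p$ contains a green vertex. Note that
\begin{equation}\label{Mfacts}
\P[|C_p|\ge1/h]\le h\,\E\min\{|C_p|,1/h\}\le2M_p(h),\qquad h\,\E\big[|C_p|e^{-h|C_p|}\big]\le M_p(h).
\end{equation}
An \emph{exploration} of $C_p$ starts with $0$ seen and active. It repeatedly chooses an active vertex, by any rule depending on the past, and \emph{expands} it. This deactivates the vertex, reveals the labels of its unseen neighbours, and activates those which lie in $R_p$.

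Finally, $I=\epsilon-\ln(1+\epsilon)$ and $\ell=\ln(\epsilon^3N)$. Asymptotics are as $d\to\infty$, and \textbf{whp} means with probability tending to one. By passing to subsequences, we may always assume that $\epsilon$ tends to $0$, to a positive constant, or to infinity. Rounding is ignored.

\section{Subcritical components are evenly spread}
We first collect some standard inequalities. Let $(Af)(x)=\frac1d\sum_{y\sim x}f(y)$.

\begin{claim}\label{basic}
Let $0<q<p<1$, and write $g=g_p$, $\chi=\chi(p)$, and $C=C_p$.
\begin{itemize}
\item[(a)] For $z\ne0$, $\P[z\in\partial C]=\frac{1-p}{p}g(z)$. Also, $g\le\one_0+dp\,Ag$. Hence $\chi-1=\frac p{1-p}\E|\partial C|\le dp\chi$.
\item[(b)] For $y\notin D$, $\E|C_p^D(y)|\ge\chi\big(1-\sum_{z\in D}g(z-y)\big)$.
\item[(c)] For $\phi\ge0$, $\E\sum_{x,x'\in C}\phi(x-x')\le\chi\sum_x(g*g)(x)\phi(x)$. Also, $\E|C|^j\le(2j-3)!!\,\chi^{2j-1}$.
\item[(d)] $g_p\le g_q+\frac{p-q}{q}\,g_q*g_p$.
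\end{itemize}
\end{claim}
\begin{proof}
For (a), the event that $z$ has a neighbour in $C_p^{\{z\}}(0)$ is independent of the label of $z$, and has probability at most $d(Ag)(z)$. It is exactly the event $z\in\overline C$, and the label of $z$ then decides between $C$ and $\partial C$.

If $x\in C_p(y)\setminus C_p^D(y)$, then for some $z\in D$ the events $z\in C_p(y)$ and $x\in C_p(z)$ occur disjointly. Now (b) follows from the BK inequality \cite{Grimmett} by summing over $x$ and $z$.

Part (c) consists of the tree-graph inequalities of Aizenman and Newman \cite{AN}. Their proof applies to sites: direct the paths of the connecting tree away from $0$ and drop the first vertex of each, so that the paths become vertex-disjoint.

For (d), condition on $C_q$. If $x\in C_p\setminus C_q$, consider the last vertex $z$ of $\overline{C_q}$ on a path from $0$ to $x$ in $C_p$. It lies in $\partial C_q\cap R_p$, and the rest of the path avoids $\overline{C_q}$. For a given $z\in\partial C_q$ this has conditional probability at most $\frac{p-q}{1-q}g_p(x-z)$. Apply (a).
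\end{proof}

We also need the function $H_p(B)=|B|-1-\frac p{1-p}|\partial B|$. For connected $B\ni0$,
\begin{equation}\label{law}
\P[C_p=B]=p^{|B|-1}(1-p)^{|\partial B|},\qquad\text{and therefore}\qquad p\chi'(p)=\E\big[|C_p|H_p(C_p)\big].
\end{equation}
During an exploration, gain $1$ for each revealed vertex in $R_p$ and lose $\frac p{1-p}$ for each other revealed vertex. This is a martingale with final value $H_p(C_p)$, and its increments have variance $\frac p{1-p}$. Stopping it after $k$ expansions gives
\begin{equation}\label{H}
\E\big[H_p(C_p)^2;\,|C_p|\le k\big]\le\tfrac{dp}{1-p}\,\E\min\{|C_p|,k\}.
\end{equation}

Following \cite{HN}, we compare short connections with a random walk, and bound long ones by a constant. Let $w_r=A^r\one_0$, $\nu=1.001$, and $m=3d$, and set
\[
G=\sum_{r=0}^{m-1}\nu^rw_r,\qquad\eta=\nu^m\max_xw_m(x),\qquad\Gamma=\sum_{r=1}^{3m}(r+1)^2\nu^rw_r.
\]

\begin{claim}\label{walk}
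\begin{itemize}
\item[(a)] $\eta\le n^{-0.99}$, $\sum_xG(x)\le n^{0.01}$, $\nu AG\le G+\eta$, and $G*G\le mG+n^{-0.97}$.
\item[(b)] $\Gamma(0)=O(1/d)$, and both $\Gamma(x)$ and $G(x)$ are $O(d^{-\min\{|x|,3\}})$.
\item[(c)] If $dp\le\nu$, then $g_p\le G+\eta\chi(p)$.
\end{itemize}
\end{claim}
\begin{proof}
The eigenvalues of $A$ are $1-2j/d$, with multiplicities $\binom dj$. Thus $\max w_m\le\frac2n(1+e^{-6})^d$, and the first bound in (a) follows from $\nu^3(1+e^{-6})<2^{0.008}$. The next two bounds are immediate. For the last, note that $G*G\le mG+m\nu^mw_m*G\le mG+m\eta\sum_xG(x)$.

For $r\le5$, we have $w_r(x)=O(d^{-(r+|x|)/2})$, and $w_r(x)=0$ unless $r\ge|x|$. The steps of a closed walk can be paired by coordinate, so $\max w_{2j}=w_{2j}(0)\le(2j-1)!!/d^j\le(j/d)^j$. Moreover, $\max w_r$ is non-increasing in $r$. Hence the terms of $\Gamma$ with $6\le r\le d$ contribute $O(d^{-3})$, and the later ones contribute $O(d^3\nu^{9d}2^{-d/2})$. This proves (b). For (c), iterate Claim \ref{basic}(a) $m$ times.
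\end{proof}

The next lemma is a site version of the differential inequality of \cite{AN,BCHSS}.

\begin{lemma}\label{ode}
Suppose that $g_p\le2G+\gamma$ for a number $\gamma\ge0$, and write $\chi=\chi(p)$. Then, with $\beta=O(1/d)+5(d+1)\chi^2\gamma$,
\[
\E|\partial C_p|\ge(1-\beta)d\chi\qquad\text{and}\qquad(1-\beta)d\chi^2\le\chi'(p)\le d\chi^2.
\]
\end{lemma}
\begin{proof}
Write $g=g_p$, $g^+=g-\one_0$, and $C=C_p$. Split $g$ into $\min\{g,2G\}$ and a remainder, which is at most $\gamma$. Both parts have sum at most $\chi$. Therefore $g*g\le4\Gamma+2\chi\gamma$ away from $0$, and $g*g*g^+\le8\Gamma+3\chi^2\gamma$ everywhere.

Two distinct vertices have at most two common neighbours. Thus $d|C|-|\partial C|$ is at most twice the number of ordered pairs in $C$ at distance $1$ or $2$. By Claims \ref{basic}(c) and \ref{walk}(b),
\[
\E|\partial C|\ge d\chi-\chi\big(O(1)+2d(d+1)\chi\gamma\big).
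\]
Adding to $R_p$ a vertex $v\in\partial C$ enlarges $C$ by the component of $v$ outside $\overline C\setminus\{v\}$. Russo's formula thus gives
\[
\chi'(p)=\frac1{1-p}\,\E\sum_{v\in\partial C}\big|C_p^{\overline C\setminus\{v\}}(v)\big|.
\]
Given $C$, the labels outside $\overline C$ are fresh. So each summand has conditional mean at most $\chi$, and Claim \ref{basic}(a) yields the upper bound. By Claim \ref{basic}(b), the conditional mean is at least $\chi(1-\sum_{z\in\overline C}g^+(z-v))$. Finally, by Claims \ref{basic}(c) and \ref{walk}(b),
\[
\E\sum_{v\in\partial C}\sum_{z\in\overline C}g^+(z-v)\le\chi\sum_{|e|=1}\sum_{|e'|\le1}(g*g*g^+)(e+e')\le\chi\big(O(1)+3d(d+1)\chi^2\gamma\big).\qedhere
\]
\end{proof}

We now improve $\eta$ in Claim \ref{walk}(c) to the correct value $(1+o(1))/n$. In the bond case, \cite{HN} achieves this using non-backtracking walks. We use Claim \ref{basic}(d) instead; inequalities of this type are also central in \cite{DCP}.

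\begin{lemma}\label{sub}
\begin{itemize}
\item[(a)] $dp_c=1+O(1/d)$.
\item[(b)] Uniformly in $p\le p_c$, we have $g_p\le2G+(1+o(1))\chi(p)/n+n^{-0.78}$.
\item[(c)] If $q=(1-s)p_c$ and $N^{-1/3}\ll s\ll1$, then $\chi(q)\sim1/s$ and $\E|C_q|^2\sim1/s^3$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i=1,2,3$, define $q_i$ by $\chi(q_i)=n^{i/10}$. For $p\le\min\{q_3,\nu/d\}$, Claim \ref{walk}(c) lets us apply Lemma \ref{ode} with $\beta=O(1/d)$. Then $\chi\ge p\,\E|\partial C_p|\ge dp(1-\beta)\chi$, so $dp\le1+O(1/d)$. It follows that $q_3<\nu/d$ and $dq_3\le1+O(1/d)$. Also, $dq_1\ge1-n^{-0.1}$ by Claim \ref{basic}(a).

Let $p^*=(1+n^{-1/4})q_3$. We prove the bound in (b) for all $p\le p^*$. For $p\le q_2$ it follows from Claim \ref{walk}(c), so let $q_2\le p\le p^*$. For $i=1,2$, put $\rho_i=(p-q_i)/q_i$ and $\kappa_i=\rho_ig_{q_i}$. Integrating Lemma \ref{ode} gives $d(q_3-q_i)\le(1+o(1))/\chi(q_i)$. Hence
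\[
\sum_x\kappa_i(x)=\rho_i\chi(q_i)\le1+o(1).
\]
Let $f_p=\max\{g_p-2G,0\}$, and note that $f_p\le\eta\chi(p)$. By Claim \ref{walk}, $2\kappa_i*G\le G+n^{-0.97}$ and $g_{q_i}\le G+n^{-0.99}\chi(q_i)$. Claim \ref{basic}(d) now gives
\begin{equation}\label{f}
f_p\le\kappa_i*f_p+2n^{-0.99}\chi(q_i)\qquad(i=1,2).
\end{equation}

The eigenvalues of convolution by $\kappa_1$ are $\widehat\kappa_1(S)=\sum_x\kappa_1(x)(-1)^{\sum_{j\in S}x_j}$ for $S\subseteq[d]$. We claim that $|\widehat\kappa_1(S)|\le2/3$ for $S\ne\emptyset$. For $S=[d]$, sum $g_{q_1}\le\one_0+dq_1Ag_{q_1}$ over each parity class. This shows that the two classes have weights differing by $o(\chi(q_1))$, as required.

Otherwise, pick $j\in S$ and $j'\notin S$. Swapping these coordinates preserves $\kappa_1$, so the terms with $x_j\ne x_{j'}$ cancel. In each layer with $d/4\le|x|\le3d/4$, the function $\kappa_1$ is constant, and at most a $5/8$ fraction of the vertices have $x_j=x_{j'}$. The other layers contain at most $2ne^{-d/8}\le n^{0.9}$ vertices. By Claim \ref{walk}, their $\kappa_1$-weight is at most $\rho_1(n^{0.01}+n^{0.9}\eta\chi(q_1))=o(1)$. The claim follows.

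Write $\|f\|^2=\frac1n\sum_xf(x)^2$, and let $y=n\|f_p\|/\chi(p)$. The average of $f_p$ is at most $\chi(p)/n$, and $\chi(p)\ge n^{0.2}$. So (\ref{f}) with $i=1$ yields
\[
y\le\sqrt{\tfrac49y^2+\tfrac59+o(1)}+o(1),
\]
that is, $y\le1+o(1)$. This applies in particular to $p=q_2$. By Cauchy--Schwarz,
\[
\kappa_2*f_p\le2\rho_2G*f_p+\rho_2f_{q_2}*f_p\le2\rho_2n^{0.01}\eta\chi(p)+\rho_2n\|f_{q_2}\|\|f_p\|\le(1+o(1))\chi(p)/n.
\]
Together with (\ref{f}) for $i=2$, this proves the bound in (b) for $p\le p^*$.

For $p\le\min\{p^*,p_c\}$, Lemma \ref{ode} therefore gives
\begin{equation}\label{slope}
(1-\beta)d\le-(1/\chi)'\le d,\qquad\beta=O(1/d)+(5+o(1))\chi(p)^3/N\le2/3.
\end{equation}
If $p_c>p^*$, we would get $n^{-0.3}=1/\chi(q_3)\ge d(p^*-q_3)/3$, which is false. Thus $q_3\le p_c\le p^*$, proving (a) and (b).

By (\ref{slope}), $1/\chi(q)\le dp_cs+2N^{-1/3}\sim s$. Also, $1/\chi(p)\ge d(p_c-p)/3$ for all $p\le p_c$. Choosing $N^{-1/3}\ll s'\ll s$, we thus have $\beta=o(1)$ on $[q,(1-s')p_c]$. Integrating over this interval gives $1/\chi(q)\ge(1-o(1))s$.

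Lastly, $\E|C_q|^2\le\chi(q)^3$ by Claim \ref{basic}(c). For the reverse inequality we argue as in \cite{DN}. By (\ref{law}), (\ref{H}), and Cauchy--Schwarz, $(q\chi'(q))^2\le(1+o(1))\chi(q)\,\E|C_q|^2$, while $q\chi'(q)\sim\chi(q)^2$.
\end{proof}

\section{The explored set is locally sparse}
Given $\xi>0$, call a set $K$ \emph{sparse} if
\[
\sum_{z\in\overline K\setminus\{y\}}G(z-y)\le\xi\qquad\text{for every }y\notin K.
\]
Since $G\ge1/d$ on the neighbours of $0$, every $y\notin K$ then has at most $\xi d$ neighbours in $\overline K$. We consider two settings:
\begin{itemize}
\item[(i)] $dp\le1.0005$ and $T=n^{3/4}$.
\item[(ii)] $dp=O(1)$ and $T=d^5$. In this setting only, $G$ and $\eta$ are defined with $m=20$ and a constant $\nu\ge1+2dp$, so that $\eta=O(d^{-10})$.
\end{itemize}
In both settings $dp\le(1-c)\nu$ for a constant $c\in(0,1)$, and $d^2\eta T=o(1)$. Moreover, $\nu AG\le G+\eta$ and $G(x)=O(d^{-\min\{|x|,3\}})$.

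\begin{lemma}\label{sparse}
In either setting there is $\xi=o(1)$ with the following property. In any exploration of $C_p$, with probability at least $1-n^{-3}$, the set $K$ of expanded vertices is sparse for as long as $|K|\le T$.
\end{lemma}
\begin{proof}
Fix a large constant $\lambda$, and define the constants
\[
u_2=\lambda+1,\qquad u_1=\lambda+1+\nu e^{u_2},\qquad u_0=\lambda+\nu e^{u_1},\qquad\Lambda=2e^{u_2}/c.
\]
For $|x|\le2$, let $u(x)=u_{|x|}$ and $f(x)=\lambda$. For $|x|\ge3$, let $u(x)=\Lambda d^2G(x)$ and $f(x)=\lambda d^2G(x)$, so that $u(x)=O(1/d)$. We claim that
\begin{equation}\label{super}
f+dp\,A(e^u-1)\le u+\Lambda d^2\eta.
\end{equation}
For $|x|\le2$, the neighbours of $x$ of smaller weight, and those of weight $3$, contribute $O(1/d)$ to the left side. So (\ref{super}) follows from the choice of $u_0,u_1,u_2$. For $|x|\ge3$, every neighbour $z$ of $x$ satisfies $e^{u(z)}-1\le(1+O(1/d))\Lambda d^2G(z)$; when $|z|=2$ this is because $G(z)\ge2/d^2$. Hence $dp\,A(e^u-1)\le(1-c/2)\Lambda d^2(G+\eta)$ at $x$, and (\ref{super}) follows from $\lambda\le c\Lambda/2$.

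Fix a vertex $y$, and consider
\[
\Phi=\sum_{x\in K}f(x-y)+\sum_{x\text{ active}}u(x-y)-\Lambda d^2\eta|K|.
\]
Expanding $x$ multiplies $e^\Phi$ by a factor whose conditional mean is at most
\[
e^{f(x-y)-u(x-y)-\Lambda d^2\eta}\prod_{z\sim x}\big(1+p(e^{u(z-y)}-1)\big),
\]
and this is at most $1$ by (\ref{super}). Thus $e^\Phi$ is a supermartingale with initial value $O(1)$, and $\Phi$ ever exceeds $3d$ with probability $O(e^{-3d})$. By a union bound, with probability at least $1-n^{-3}$ we have $\sum_{x\in K}f(x-y)\le4d$ for all $y$ whenever $|K|\le T$.

Now let $y\notin K$. For $x\in K$, the sum of $G(z-y)$ over $z\in\overline{\{x\}}\setminus\{y\}$ is $O(1/d)$ if $|x-y|\le2$, and is at most $(d+1)(G(x-y)+\eta)$ otherwise. In both cases it is $O(f(x-y)/(\lambda d)+d\eta)$, with a constant independent of $\lambda$. Summing over $x$ gives $O(1/\lambda)+o(1)$. To finish, let $\lambda$ tend to infinity sufficiently slowly.
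\end{proof}

\section{Components of intermediate size are unlikely}
In the first three lemmas of this section we assume that
\[
N^{-1/3}\ll\sigma\ll1,\qquad a\in\{0,1\},\qquad p=(1+\epsilon)p_c,\qquad\epsilon=(a+o(1))\sigma,
\]
and we write $C=C_p$ and $M=M_p$. The proofs use a small constant $b>0$ and the parameters
\[
q=(1-\sigma/b)p_c,\qquad\rho=\frac{p-q}q,\qquad p'=\frac{p-q}{1-q}.
\]
By Lemma \ref{sub},
\begin{equation}\label{par}
\chi(q)\sim b/\sigma,\qquad\E|C_q|^2\sim(b/\sigma)^3,\qquad dp'\sim\rho\sim(a+1/b)\sigma.
\end{equation}
In the next two proofs, implicit constants may depend on $\theta$ and $s$ but not on $b$, and $d$ is large in terms of $b$.

\begin{lemma}\label{upperM}
For every constant $s>0$, we have $M(s\sigma^2)\le(a+\sqrt{a^2+2s}+o(1))\sigma$.
\end{lemma}
\begin{proof}
Let $h=s\sigma^2$, and condition on $C_q=B$. The set $C$ contains no green vertex if $B$ contains none, and there is no $v\in\partial B\cap R_p$ for which $C_p^B(v)$ contains one. Each $v\in\partial B$ violates this with probability at most $p'M(h)$. By Harris' inequality \cite{Grimmett},
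\[
1-M(h)\ge\E\big[e^{-h|C_q|}(1-p'M(h))^{d|C_q|}\big].
\]
Thus $M(h)\le\psi(M(h))$, where $\psi(u)=1-\E\exp\big(-(h+\frac{dp'}{1-p'}u)|C_q|\big)$.

Fix $\theta>a+\sqrt{a^2+2s}$, so that $a\theta+s-\theta^2/2<0$. Using $1-e^{-x}\le x-x^2/2+x^3/6$, (\ref{par}), and $\E|C_q|^3\le3\chi(q)^5$, we get
\[
\psi(\theta\sigma)\le\sigma\big(\theta+b(a\theta+s-\theta^2/2)+O(b^2)\big)<\theta\sigma
\]
for small $b$. Since $\psi$ is concave and $\psi(0)>0$, we have $\psi(u)<u$ for all $u\ge\theta\sigma$. Hence $M(h)<\theta\sigma$.
\end{proof}

The following is our main estimate. Note that $s$ may be negative.

\begin{lemma}\label{key}
Let $\theta>0$ and $s>\theta^2/2-a\theta$ be constants. There is an event $\mathcal S$ with $\P[\mathcal S]\ge1-n^{-3}$ such that
\[
\E\left[\exp\left(-s\sigma^2|C|-\frac{\theta\sigma|C|^2}{2N}\right);\ \mathcal S,\ |C|\le\min\{2\sigma N,n^{3/4}\}\right]\le e^{-\theta\sigma}.
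\]
\end{lemma}
\begin{proof}
Call $0$ and the vertices of $R_p\setminus R_q$ \emph{seeds}. Explore $C$, choosing a seed only when no other vertex is active. A \emph{round} starts with the expansion of a seed, and ends when only seeds are active. After $j$ rounds, let $t_j$ be the number of expanded vertices and $S_j$ the number of active seeds. The exploration ends when $S_j=0$, and then $t_j=|C|$. Let $\mathcal S$ be the event of Lemma \ref{sparse} in setting (i).

Condition on the first $j$ rounds. Suppose that $S_j>0$, that the expanded set $K$ is sparse, and that $t=t_j\le\min\{2\sigma N,n^{3/4}\}$. Put $\tau=t/(\sigma N)\le2$. Let $y$ be the next seed, and let $D\subseteq\overline K\setminus\{y\}$ be the set of the other seen vertices. The next round expands exactly the set $C_q^D(y)$. Let $X$ be its size, and let $Y$ be the number of new seeds found.

By Lemma \ref{sub}(b) and sparseness,
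\[
\sum_{z\in D}g_q(z-y)\le2\xi+(d+1)t\left((1+o(1))\frac{\chi(q)}n+n^{-0.78}\right)\le b\tau+o(1).
\]
By Claim \ref{basic}(b), $(1-b\tau-o(1))\chi(q)\le\E X\le\chi(q)$. Every newly revealed vertex lies in $R_q$ with probability $q$, and is a seed with probability $p-q$. Hence $\E Y=\rho(\E X-1)$, and (\ref{par}) gives
\[
\sigma\,\E X=b+O(b^2),\qquad\E Y\ge1+ab-b\tau-O(b^2).
\]
Let $s'=s+\theta\tau$ and $W=\theta\sigma Y+s'\sigma^2X$. The terms involving $\tau$ cancel, leaving
\[
\E W\ge\sigma\big(\theta+b(a\theta+s)-O(b^2)\big).
\]

Given $C_q^D(y)$, the variable $Y$ is binomial with at most $dX$ trials and success probability $p'$. So the conditional mean of $W^2$ is at most $\sigma^4(\theta/b+O(1))^2X^2+\theta^2\sigma^2dp'X$. Let $h=|s'|\sigma^2$, and note that $h\chi(q)^2=O(b^2)$. As $X$ is stochastically dominated by $|C_q|$, summing the moment bounds of Claim \ref{basic}(c) gives
\[
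\E[X^ie^{hX}]\le\chi(q)^{2i-1}\big(1-2h\chi(q)^2\big)^{1/2-i}\qquad(i=1,2).
\]
Consequently, $\E[W^2e^{hX}]\le\sigma(\theta^2b+O(b^2))$. Since $W\ge-hX$, we have $e^{-W}\le1-W+\frac12W^2e^{hX}$. Therefore, for small enough $b$,
\[
\E e^{\theta\sigma-W}\le\exp\Big(\sigma b\big(\theta^2/2-a\theta-s+O(b)\big)\Big)\le1.
\]

Now let $\Psi_j=\exp(-\theta\sigma S_j-s\sigma^2t_j-\theta\sigma t_j^2/(2N))$. Since $S_{j+1}=S_j+Y-1$ and $t_{j+1}=t+X$, we have $\Psi_{j+1}\le\Psi_je^{\theta\sigma-W}$. Thus $\Psi_j$, stopped as soon as one of our three suppositions fails, is a non-negative supermartingale. As $\Psi_0=e^{-\theta\sigma}$, optional stopping completes the proof.
\end{proof}

\begin{lemma}\label{tails}
\begin{itemize}
\item[(a)] For every constant $s>0$, $M(s\sigma^2)\sim(a+\sqrt{a^2+2s})\sigma$.
\item[(b)] If $a=0$ and $k=\sigma^{-2}$, then $\P[k\le|C|\le(1+\delta)k]=\Theta(k^{-1/2})$ for every constant $\delta>0$.
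\item[(c)] If $a=1$, then $\P[|C|>N^{2/3}]\sim2\epsilon$. Moreover, for $k\ge\epsilon^{-2}$,
\[
\P[k\le|C|\le T]\le O(\epsilon)e^{-c\epsilon^2k}+n^{-3}.
\]
This holds for $T=N^{2/3}$ with any constant $c\in(0,1/2)$, and for $T=\min\{1.5\epsilon N,n^{3/4}\}$ with $c=1/40$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\sigma^{-2}\ll N^{2/3}\ll\sigma N$. By (\ref{Mfacts}) and Lemma \ref{upperM}, $\P[|C|>N^{2/3}]=O(\sigma)$. When $|C|\le N^{2/3}$, the quadratic term in Lemma \ref{key} is $o(\sigma^2|C|)$. Applying that lemma with a slightly smaller $s$, we get
\begin{equation}\label{short}
\E\big[e^{-s\sigma^2|C|};\,\mathcal S,\,|C|\le N^{2/3}\big]\le e^{-\theta\sigma}\qquad\text{whenever }\theta>0\text{ and }s>\theta^2/2-a\theta.
\end{equation}
For $s>0$ and $0<\theta<a+\sqrt{a^2+2s}$, this gives $1-M(s\sigma^2)\le e^{-\theta\sigma}+n^{-3}+o(\sigma)$. Together with Lemma \ref{upperM}, this proves (a).

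For (b), multiply the law of $|C|/k$ by the density $\sqrt k(1-e^{-x})$. By (a), the Laplace transform of the resulting measure converges to $\sqrt{2(s+1)}-\sqrt{2s}$ for every $s>0$. This is the transform of $(1-e^{-x})(2\pi x^3)^{-1/2}\,dx$. By the continuity theorem for Laplace transforms, the mass of $[1,1+\delta]$ tends to a positive limit.

For (c), take $\sigma=\epsilon$. Using (\ref{short}) with $s=0$ and any $\theta<2$ gives $\P[|C|>N^{2/3}]\ge(2-o(1))\epsilon$. Conversely, $\P[|C|>N^{2/3}]\le(1+o(1))M(s\epsilon^2)$ for every $s>0$, and we let $s\to0$ in (a).

For both pairs $(T,c)$ we have $\E[e^{c\epsilon^2|C|};\,\mathcal S,\,|C|\le T]\le1$. For the first pair, use (\ref{short}) with $\theta=1$ and $s=-c$. For the second, use Lemma \ref{key} with $\theta=1/4$ and $s=-17/80>-7/32$, noting that $17/80-3/16=1/40$. Hence
\[
\E\big[e^{c\epsilon^2|C|}-1;\,\mathcal S,\,|C|\le T\big]\le n^{-3}+\P[|C|>T]=O(\epsilon),
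\]
and Markov's inequality finishes the proof.
\end{proof}

When $\epsilon$ is bounded away from zero, there is no need for rounds.

\begin{lemma}\label{far}
Let $p=(1+\epsilon)p_c$ with $\epsilon=\Omega(1)$ and $\epsilon=o(d)$. Let $k_0=(1+\delta)\ln n/I$ for a constant $\delta>0$. Then $\P[k_0\le|C_p|\le d^5]=o(1/n)$.
\end{lemma}
\begin{proof}
Suppose first that $\epsilon$ tends to a constant, and use setting (ii) of Lemma \ref{sparse}. While the expanded set is sparse, each expansion reveals at least $(1-\xi)d$ vertices. With $\theta=\ln(1+\epsilon)$, the number $Y$ of vertices that it activates satisfies
\[
\E e^{-\theta(Y-1)}\le\exp\big(\theta-(1-\xi)dp(1-e^{-\theta})\big)=e^{-I+o(1)}.
\]
Let $S_j$ be the number of active vertices after $j$ expansions. Then $\exp(-\theta S_j+(I-o(1))j)$ is a supermartingale until $S_j=0$, or $j=d^5$, or sparseness fails. Thus the probability in question is at most $e^{-(I-o(1))k_0}+n^{-3}=o(1/n)$.

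Suppose now that $\epsilon\to\infty$, so that $I\sim\epsilon\sim dp$ and $k_0=o(d)$. At most $(ed)^{k-1}$ connected sets of size $k$ contain $0$ \cite{BFM}. Every set $B$ of size $k$ has $|\partial B|\ge k(d-2k)$. If $k\le d^5$, then also $|\partial B|\ge dk/10$. Indeed, by Harper's theorem \cite{Harper}, $|\partial B|$ is minimised by a Hamming ball, here of radius at most $5$, together with part of the next layer; such a set has $|\partial B|\ge(1-o(1))dk/7$. By (\ref{law}), $\P[|C_p|=k]$ is therefore at most $e^{-(1-o(1))\epsilon k}$ for $k\le20k_0$, and at most $e^{-\epsilon k/11}$ for $k\le d^5$. Sum over $k\ge k_0$.
\end{proof}

\section{Some small components are not too small}
We start with a variance bound, valid for every $p$.

\begin{lemma}\label{var}
Let $k\ge0$ and $h>0$. Put $F(B)=\one_{|B|\ge k}\,e^{-h|B|}$ and $Z=\sum_{x\in R_p}F(C_p(x))$. Then $\E Z=pn\,\E F(C_p)$, and
\[
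\Var Z\le pn\,\E\big[|C_p|F(C_p)\big]\left(1+\frac{2(dp)^2M_p(h)^2}h\right).
\]
\end{lemma}
\begin{proof}
Write $M=M_p(h)$ and drop the subscript $p$. Fix a set $D$ and a vertex $y\notin D$. Then $\E F(C^D(y))$ is the probability that $C^D(y)$ has size at least $k$ and contains no green vertex. If this happens, then either the same is true of $C(y)$, or some $z\in D\cap\partial C^D(y)$ lies in $R_p$ and is joined to a green vertex outside $C^D(y)$. Given $C^D(y)$ and its colours, each such $z$ does so with probability at most $pM$. Hence
\[
\E F(C^D(y))\le\E F(C)+pM\sum_{z\in D}\ \sum_{w\sim z,\,w\notin D}\E\big[e^{-h|C^D(y)|};\,w\in C^D(y)\big].
\]
For a fixed set $B$, the probability $\P[C^D(y)=B]$ is the same for all $y\in B$. So the last expectation, summed over $y\notin D$, equals $\E[|C^D(w)|e^{-h|C^D(w)|}]$. As in (\ref{Mfacts}), this is at most $M/h$. Thus
\[
\sum_{y\notin D}\E F(C^D(y))\le n\,\E F(C)+dpM^2|D|/h.
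\]
Condition on $x\in R_p$ and $C(x)=B$, and take $D=\overline B$, so that $|D|\le2d|B|$. The conditional mean of $Z$ is then at most $|B|+\E Z+2(dp)^2M^2|B|/h$. Multiplying by $F(B)$, taking expectations, and summing over $x$ gives the required bound on $\E Z^2$.
\end{proof}

\begin{lemma}\label{lower}
Under the assumptions of Theorem \ref{main}, for every constant $\delta\in(0,1)$, \textbf{whp} $|L_2|\ge k:=(1-\delta)\ell/I$.
\end{lemma}
\begin{proof}
Take $F$ and $Z$ as in Lemma \ref{var}, with $h=1/k$, and let $\phi=\E F(C_p)$. We first show that
\begin{equation}\label{many}
\E Z=pn\phi\ge ke^{\delta\ell/3}.
\end{equation}

Suppose that $\epsilon=O(1)$. Then $I=\Theta(\epsilon^2)$, $k=\Theta(\ell/\epsilon^2)$, and $1\ll k\ll N^{2/3}$. We change measure from $p_c$ to $p$, in the spirit of \cite{Newman}. Let $\alpha\in(0,1)$ be a small constant, and let $\mathcal B$ be the family of connected sets $B\ni0$ with
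\[
k\le|B|\le(1+\alpha)k\qquad\text{and}\qquad|H_{p_c}(B)|\le\alpha\epsilon k.
\]
We apply Lemma \ref{tails} at $p_c$ with $\sigma=k^{-1/2}$. By part (b), $C_{p_c}$ meets the first condition with probability $\Theta(k^{-1/2})$. By part (a), (\ref{Mfacts}), and (\ref{H}), it meets the first but not the second with probability $O(\sqrt k/(\epsilon k)^2)=o(k^{-1/2})$. For $B\in\mathcal B$, (\ref{law}) gives
\[
\ln\frac{\P[C_p=B]}{\P[C_{p_c}=B]}=(|B|-1)\ln(1+\epsilon)-\big(1+O(\epsilon/d)\big)\epsilon\big(|B|-1-H_{p_c}(B)\big)\ge-(1+O(\alpha))Ik.
\]
For small $\alpha$ we obtain $\phi=\Omega(k^{-1/2}e^{-(1-\delta/2)\ell})$. Since $Nk^{-3/2}=\Theta(e^\ell\ell^{-3/2})$, this proves (\ref{many}).

Suppose that $\epsilon\to\infty$. Then $1\ll k\ll d$ and $\ell\sim\ln n$. At least $(d-k)^{k-1}$ geodesics with $k$ vertices start at $0$. By (\ref{law}),
\[
\phi\ge e^{-1}(p(d-k))^{k-1}(1-p)^{dk}\ge n^{-1+\delta-o(1)},
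\]
which again gives (\ref{many}).

We turn to the variance. We have $M_p(1/k)=O(\epsilon)$, by Lemma \ref{upperM} if $\epsilon\to0$ and trivially otherwise. Also, $\phi\ge k/(pn)=\Omega(\epsilon e^{-2\ell})$. Splitting according to whether $|C_p|\le3\ell k$, and using (\ref{Mfacts}), we get
\[
\E\big[|C_p|F(C_p)\big]\le3\ell k\big(\phi+e^{-3\ell}\,\P[|C_p|\ge k]\big)=O(\ell k\phi).
\]
The last factor in Lemma \ref{var} is $O(\ell)$ if $\epsilon\to0$, and is $O(d^3)=O(\ell^3)$ otherwise. Hence $\Var Z=O(\ell^4k\,\E Z)=o((\E Z)^2)$, and \textbf{whp} $Z>k$. A single component contributes at most $\max_xxe^{-x/k}<k$ to $Z$. So at least two components have size at least $k$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{window}}
We will prove that the giant is unique for very small $\epsilon$, and then carry uniqueness upwards. The tool for this is the following observation, familiar from the random graph process \cite{Bol,Luc}.

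\begin{claim}\label{carry}
Let $p^-\le p^+$, and suppose that $\P[T\le|C_r|\le dT]=o(1/n)$ uniformly in $r\in[p^-,p^+]$. Then \textbf{whp} $Q^d[R_{p^+}]$ has no more components of size at least $T$ than $Q^d[R_{p^-}]$ has.
\end{claim}
\begin{proof}
Add the vertices of $R_{p^+}\setminus R_{p^-}$ in the order of their labels. The number of such components increases only when a new vertex $v$ merges components of size less than $T$ into one of size between $T$ and $dT$. Given that $v$ has label $r$, the new component is $C_r(v)$. A union bound over $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate on $p_c$ is Lemma \ref{sub}(a), and the lower bound on $|L_2|$ is Lemma \ref{lower}. Fix $\delta>0$. The expected number of components with size in $[k,T]$ is at most $\frac{pn}k\P[k\le|C_p|\le T]$.

Assume first that $\epsilon\to0$. Let $k_0=(2+\delta)\ell/\epsilon^2$ and $x=\epsilon N^{1/3}$, so that $x\to\infty$. Apply Lemma \ref{tails}(c), with $c$ close to $1/2$. The expected number of components with size in $[k_0,N^{2/3}]$ is $O(e^{\ell-c(2+\delta)\ell})+o(1)=o(1)$. The expected number with size between $N^{2/3}$ and $\min\{1.5\epsilon N,n^{3/4}\}$ is $O(xe^{-x^2/40})+o(1)=o(1)$. Hence
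\begin{equation}\label{gap}
\text{\textbf{whp} no component has size in }\big[k_0,\min\{1.5\epsilon N,n^{3/4}\}\big].
\end{equation}

Let $V$ be the number of vertices in components of size greater than $N^{2/3}$. We show that \textbf{whp} $V=(2+o(1))\epsilon N$. Fix $s>0$, and take $k=0$ and $h=s\epsilon^2$ in Lemma \ref{var}. By (\ref{Mfacts}) and Lemma \ref{tails}(a), $\Var Z=O(N/\epsilon)=o(\epsilon^2N^2)$. Also, $\Var|R_p|=O(N)$. So, \textbf{whp},
\[
Z':=|R_p|-Z=\sum_{v\in R_p}\big(1-e^{-h|C_p(v)|}\big)=\big(1+\sqrt{1+2s}+o(1)\big)\epsilon N.
\]
The variable $Z'-(1-e^{-hN^{2/3}})V$ is non-negative. By Lemma \ref{tails}(a) and (c), its mean is at most $(s+o(1))\epsilon N$. Applying Markov's inequality and letting $s\to0$ gives the estimate on $V$.

If $\epsilon\le n^{-0.3}$, then $1.5\epsilon N\le n^{3/4}$. By (\ref{gap}), \textbf{whp} every component of size at least $k_0$ has more than $1.5\epsilon N$ vertices. By the estimate on $V$, there is exactly one such component. This proves the theorem for $\epsilon\le n^{-0.3}$.

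If $n^{-0.3}<\epsilon=o(1)$, apply Claim \ref{carry} with $p^-=(1+n^{-0.3})p_c$, $p^+=p$, and $T=N^{2/3}$. To check its hypothesis, choose for each $d$ the worst value $r=(1+\epsilon')p_c$. Then $dT\le\min\{1.5\epsilon'N,n^{3/4}\}$ and $(\epsilon')^2T\ge n^{0.06}$, so Lemma \ref{tails}(c) applies. Thus \textbf{whp} at most one component has size at least $N^{2/3}$. Together with (\ref{gap}) and the estimate on $V$, this gives $|L_2|<k_0$ and $|L_1|=(2+o(1))\epsilon N$. As $I\sim\epsilon^2/2$, the theorem holds whenever $\epsilon\to0$.

Finally, let $\epsilon=\Omega(1)$. At $p^-=(1+1/d)p_c$, we have just shown that \textbf{whp} $|L_2|=O(d^3)$. Apply Claim \ref{carry} with $p^+=p$ and $T=d^4$. Again choose the worst $r=(1+\epsilon')p_c$, and pass to a subsequence. The hypothesis follows from Lemma \ref{tails}(c) if $\epsilon'\to0$, since $(\epsilon')^2T\ge d^2$, and from Lemma \ref{far} otherwise. So \textbf{whp} at most one component of $Q^d[R_p]$ has size at least $d^4$. By Lemma \ref{far}, \textbf{whp} none has size between $(1+\delta)\ln n/I$ and $d^5$. Since $\ell\sim\ln n$, the proof is complete.
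\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
We may assume that $\omega$ grows slowly. The upper bound follows by monotonicity from Theorem \ref{main}, applied at $(1+\omega N^{-1/3}/3)p_c$.

For the lower bound, take $k=N^{2/3}/\omega$ and $h=1/k$ in Lemma \ref{var}. Lemma \ref{tails} applies with $a=0$ and $\sigma=k^{-1/2}$. Together with (\ref{Mfacts}), it gives $\E Z=\Omega(Nk^{-1/2})=\Omega(\omega^{3/2}k)$ and $\Var Z=O(N\sqrt k)=O(k\,\E Z)$. Thus \textbf{whp} $Z>k$, and, as in Lemma \ref{lower}, at least two components have size at least $k$.
\end{proof}

\end{document}
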